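\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\eps}{\varepsilon}

\title{Complete sets of relations for noncommutative friezes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cuntz, Holm and J{\o}rgensen proved that the $2m^2-5m$ local relations of a noncommutative frieze on an $m$-gon imply all triangle and exchange relations of Berenstein and Retakh. We show that $(m-2)^2$ of the local relations suffice, of which only one need be a triangle relation, and that both numbers are optimal. Among the sets containing certain basic exchange relations, we characterize those which imply all relations by the connectedness of a graph. For arbitrary sets of local relations there is no such criterion: we prove that it is undecidable whether a given set implies all relations, even for friezes of complex matrices.
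\end{abstract}

\maketitle

\section{Introduction}

A frieze pattern in the sense of Coxeter \cite{Cox71} and Conway and Coxeter \cite{CC73} is defined by a condition on adjacent $2\times 2$-minors. When its entries are placed on the diagonals of a polygon, this local condition forces the Ptolemy relation for every pair of crossing diagonals; see \cite[Theorem 3.3]{CHJ20} for tame frieze patterns with coefficients.

In the noncommutative polygons of Berenstein and Retakh \cite{BR18}, every directed diagonal $(p,q)$ of an $m$-gon carries an invertible element $c_{p,q}$ of a ring. These elements are subject to one triangle relation for each triangle and four exchange relations for each quadrangle. Cuntz, Holm and J{\o}rgensen call such a relation \emph{local} if it belongs to three consecutive vertices, or to a quadrangle spanned by two disjoint edges. For $m\ge 5$ there are $2m^2-5m$ local relations. The main result of their paper \cite[Theorem 7.1]{CHJ24} is that the local relations imply all relations, and the subsequent papers \cite{CHJ25}, \cite{CHJ26} use the result in this form.

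Let us call a set of relations \emph{complete} if it implies all triangle and exchange relations over every ring. In this paper we ask how small a complete set of local relations can be, and which sets are complete. The first question has the following answer (see Corollary \ref{cor:small} and Theorem \ref{thm:lower}).
\medskip

\noindent
{\bf Theorem A.}
{\em For every $m\ge 3$ there is a complete set of $(m-2)^2$ local relations on the $m$-gon, exactly one of which is a triangle relation. Every complete set of relations, local or not, has at least $(m-2)^2$ elements and contains a triangle relation.}
\medskip

We obtain this from a more precise statement. There is a set $\cB$ of $(m-2)(m-3)$ local exchange relations whose solutions can be described explicitly. To any set $\cS\supseteq\cB$ we attach a graph on $m-1$ vertices, and Theorem \ref{thm:graph} says that $\cS$ is complete if and only if this graph is connected. Each spanning tree of the complete graph thus gives an optimal set of local relations.

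One would like to have a similar criterion for all sets of local relations. Our second main result shows that this is impossible, even for sets whose size is close to the optimum (see Theorem \ref{thm:undecidable} and Corollary \ref{cor:undecidable}).
\medskip

\noindent
{\bf Theorem B.}
{\em From a finite presentation of a group $G$ one can compute a number $m$ and a set $\cS$ of at most $(m-2)(m+3)$ local relations on the $m$-gon such that $\cS$ is complete if and only if $G$ is trivial. Hence no algorithm decides whether a given set of local relations is complete. The same is true for completeness over all matrix rings $M_n(\mathbb{C})$.}
\medskip

The number $(m-2)^2$ is suggested by \cite[Section 2]{BR18}, where the algebra of the $m$-gon is shown to be a localization of the group algebra of a free group of rank $3m-4=m(m-1)-(m-2)^2$. Indeed, the triangle relations of a triangulation together with the Laurent expansions of the remaining diagonals describe friezes by $(m-2)^2$ equations; see also \cite[Theorems B and D]{CHJ25}. In general those equations are not local relations. Our main tool is a description of friezes by vectors and covectors in a free module of rank two. This idea comes from the quasi-Pl\"ucker coordinates used in \cite{BR18} and from the decorated flags of Goncharov and Kontsevich \cite{GK21}. Group presentations have been encoded in configuration problems before, for instance for matroids over division rings by K\"uhne, Pendavingh and Yashfe \cite{KPY}. Here the encoding has to use local frieze relations only.

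Section \ref{sec:relations} fixes the notation. In Section \ref{sec:frames} we introduce frames and their twists. Theorem A is proved in Section \ref{sec:optimal} and Theorem B in Section \ref{sec:undecidable}. The proofs do not use \cite[Theorem 7.1]{CHJ24}.

\section{Noncommutative polygons and their relations} \label{sec:relations}

Rings are associative with $1$, and $R^*$ is the group of units of a ring $R$. Let $\cP$ be an $m$-gon, $m\ge3$, with consecutive vertices $0,1,\ldots,m-1$. Inequalities and differences of vertices refer to these integers; we never reduce modulo $m$. An \emph{array} over $R$ is a family $c=(c_{p,q})$ of units of $R$, indexed by the ordered pairs of distinct vertices.

\begin{Definition}[Berenstein, Retakh \cite{BR18}] \label{def:relations}
The \emph{triangle relation} for $i<j<k$ is
\begin{equation}
c_{j,k}c_{i,k}^{-1}c_{i,j}=c_{j,i}c_{k,i}^{-1}c_{k,j}. \tag{$\rT$}
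\end{equation}
The \emph{exchange relations} for $i<j<k<\ell$ are
\begin{align}
c_{i,k}&=c_{i,j}c_{\ell,j}^{-1}c_{\ell,k}+c_{i,\ell}c_{j,\ell}^{-1}c_{j,k}, \tag{$\rU$}\\
c_{\ell,j}&=c_{\ell,k}c_{i,k}^{-1}c_{i,j}+c_{\ell,i}c_{k,i}^{-1}c_{k,j}, \tag{$\rL$}\\
c_{j,\ell}&=c_{j,i}c_{k,i}^{-1}c_{k,\ell}+c_{j,k}c_{i,k}^{-1}c_{i,\ell}, \tag{$\rU'$}\\
c_{k,i}&=c_{k,\ell}c_{j,\ell}^{-1}c_{j,i}+c_{k,j}c_{\ell,j}^{-1}c_{\ell,i}. \tag{$\rL'$}
\end{align}
A \emph{relation} is one of these equations, and a \emph{frieze} is an array satisfying all relations.
\end{Definition}

Permuting $i,j,k$ in $(\rT)$ gives equivalent equations \cite[Remark 2.2]{CHJ24}, so each triangle contributes only one relation. The letters are chosen because $(\rU)$ and $(\rU')$ can be solved uniquely for the upper corner entry $c_{i,\ell}$ and do not contain $c_{\ell,i}$, while $(\rL)$ and $(\rL')$ can be solved uniquely for the lower corner entry $c_{\ell,i}$ and do not contain $c_{i,\ell}$.

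For $1\le s\le m-2$ we write $\rT[s]$ for the triangle relation for $s-1,s,s+1$. For vertices $i,\ell$ with $\ell-i\ge3$ we write $\rU[i,\ell]$, $\rL[i,\ell]$, $\rU'[i,\ell]$, $\rL'[i,\ell]$ for the exchange relations for $i,i+1,\ell-1,\ell$. All of these are local relations.

\begin{Definition}
\begin{enumerate}
\item[(a)] A set $\cS$ of relations is \emph{complete over $R$} if every array over $R$ which satisfies $\cS$ is a frieze. It is \emph{complete} if it is complete over every ring.
\item[(b)] The set of \emph{basic relations} is $\cB=\{\rU[i,\ell],\rL[i,\ell]\mid 0\le i,\ i+3\le\ell\le m-1\}$. It has $(m-2)(m-3)$ elements.
\end{enumerate}
\end{Definition}

\section{Frames and twists} \label{sec:frames}

We regard $R^2$ as the right $R$-module of columns.

\begin{Definition}
A \emph{frame} consists of a column $v_p\in R^2$ and a row $\rho_p\in R^{1\times2}$ for each vertex $p$, such that the sequences
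$$0\longrightarrow R\xrightarrow{\ v_p\ }R^2\xrightarrow{\ \rho_p\ }R\longrightarrow0$$
are exact. Its \emph{entries} are $f_{p,q}=\rho_pv_q$ for $p<q$ and $f_{p,q}=-\rho_pv_q$ for $p>q$. Distinct vertices $p,q$ are \emph{transversal} if $v_p,v_q$ is a basis of $R^2$.
\end{Definition}

The entries of a frame need not be units.

\begin{Lemma} \label{lem:frame}
\begin{enumerate}
\item[(a)] The vertices $p,q$ are transversal if and only if $f_{p,q}\in R^*$. In this case the matrix with rows $\rho_p,\rho_q$ is invertible.
\item[(b)] The family $f=(f_{p,q})$ satisfies every relation in which the entries to be inverted are units.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The row $\rho_p$ induces an isomorphism $R^2/v_pR\to R$ which sends the class of $v_q$ to $\pm f_{p,q}$. This gives the equivalence. If $p,q$ are transversal, then the matrix with rows $\rho_p,\rho_q$ sends the basis $v_q,v_p$ to the basis $(\pm f_{p,q},0)^T,(0,\pm f_{q,p})^T$.

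(b) For transversal $p,q$ we have
$$\mathrm{id}=v_q(\rho_pv_q)^{-1}\rho_p+v_p(\rho_qv_p)^{-1}\rho_q,$$
since both sides agree on $v_p$ and $v_q$. Therefore
$$\rho_rv_s=(\rho_rv_q)(\rho_pv_q)^{-1}(\rho_pv_s)+(\rho_rv_p)(\rho_qv_p)^{-1}(\rho_qv_s)$$
for all $r,s$. Rewrite this in terms of $f$. If $(r,s)$ crosses $(p,q)$, then all three terms acquire the sign of $s-r$, and we get the exchange relation with left-hand side $f_{r,s}$. If $r=s\notin\{p,q\}$, then the left-hand side is zero and the two summands acquire opposite signs, which gives the triangle relation.
\end{proof}

\begin{Definition}
Given a frame and units $g=(g_0,\ldots,g_{m-1})$, the \emph{twist} $f^g$ is defined by
$$f^g_{p,q}=f_{p,q}\quad(p<q),\qquad f^g_{p,q}=g_pf_{p,q}\quad(p>q).$$
For transversal $s,p$ we put $g_s^{[p]}=f_{s,p}^{-1}g_sf_{s,p}=(\rho_sv_p)^{-1}g_s(\rho_sv_p)$.
\end{Definition}

\begin{Lemma} \label{lem:twist}
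\begin{enumerate}
\item[(a)] The twist $f^g$ satisfies $(\rU)$ if $j,\ell$ are transversal, and $(\rL)$ if $i,k$ are transversal.
\item[(b)] If the vertices involved are pairwise transversal, then for $f^g$ we have
$$(\rT)\iff g_j=1,\qquad (\rU')\iff g_j^{[i]}=g_k^{[i]},\qquad (\rL')\iff g_j^{[\ell]}=g_k^{[\ell]}.$$
\end{enumerate}
\end{Lemma}

\begin{proof}
The relations in question hold for $f$ by Lemma \ref{lem:frame}, so we only have to see how they change under twisting. Nothing changes in $(\rU)$, and each term of $(\rL)$ is multiplied from the left by $g_\ell$. This proves (a).

In $(\rT)$ the left-hand side is unchanged and the right-hand side is multiplied from the left by $g_j$. In $(\rU')$ only the first summand changes, so the relation is preserved if and only if $g_jf_{j,i}f_{k,i}^{-1}g_k^{-1}=f_{j,i}f_{k,i}^{-1}$. In $(\rL')$ the left-hand side and the second summand are multiplied from the left by $g_k$, and the first summand becomes $f_{k,\ell}f_{j,\ell}^{-1}g_jf_{j,i}$. So this relation is preserved if and only if $f_{k,\ell}f_{j,\ell}^{-1}g_j=g_kf_{k,\ell}f_{j,\ell}^{-1}$. These are the conditions in (b).
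\end{proof}

The next lemma assumes no relations at all.

\begin{Lemma} \label{lem:initial}
For every array $c$ there are a frame and units $g$ with $g_0=g_{m-1}=1$ such that $c_{p,q}=f^g_{p,q}$ whenever $1\le|p-q|\le2$. The relation $\rT[s]$ holds for $c$ if and only if $g_s=1$.
\end{Lemma}

\begin{proof}
For $1\le s\le m-2$ define $g_s$ by
$$g_s\,c_{s,s+1}c_{s-1,s+1}^{-1}c_{s-1,s}=c_{s,s-1}c_{s+1,s-1}^{-1}c_{s+1,s}.$$
The last assertion is then clear. Put $d_{p,q}=c_{p,q}$ for $p<q$ and $d_{p,q}=g_p^{-1}c_{p,q}$ for $p>q$. The array $d$ satisfies all $\rT[s]$, and we need a frame with $f_{p,q}=d_{p,q}$ for $1\le|p-q|\le2$.

Start with $v_0=(1,0)^T$, $v_1=(0,1)^T$, $\rho_0=(0,d_{0,1})$ and $\rho_1=(-d_{1,0},0)$. Suppose that the frame has been constructed up to the vertex $s$, where $1\le s\le m-2$. Then $v_{s-1},v_s$ is a basis, and we define $v_{s+1}$ and $\rho_{s+1}$ by
$$v_{s+1}=v_sd_{s-1,s}^{-1}d_{s-1,s+1}-v_{s-1}d_{s,s-1}^{-1}d_{s,s+1},\qquad \rho_{s+1}v_p=-d_{s+1,p}\quad(p=s-1,s).$$
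This gives $\rho_pv_{s+1}=d_{p,s+1}$ for $p=s-1,s$, as required. Moreover
$$\rho_{s+1}v_{s+1}=-d_{s+1,s}d_{s-1,s}^{-1}d_{s-1,s+1}+d_{s+1,s-1}d_{s,s-1}^{-1}d_{s,s+1}=0$$
by the triangle relation for $s-1,s,s+1$. Since $v_s,v_{s+1}$ is a basis and $\rho_{s+1}v_s$ is a unit, the sequence at the vertex $s+1$ is exact.
\end{proof}

We say that $c$ and $f^g$ \emph{agree on the pair} $\{p,q\}$ if $c_{p,q}=f^g_{p,q}$ and $c_{q,p}=f^g_{q,p}$. As $c$ is an array, $p$ and $q$ are then transversal.

\begin{Lemma} \label{lem:compare}
Let $\ell-i\ge3$. Suppose that an array $c$ agrees with a twist $f^g$ on all pairs in $\{i,i+1,\ell-1,\ell\}$, except possibly on $\{i,\ell\}$. Then for $c$ we have
$$\rU[i,\ell]\iff c_{i,\ell}=f^g_{i,\ell},\qquad \rL[i,\ell]\iff c_{\ell,i}=f^g_{\ell,i}.$$
If all $g_s$ are equal to $1$, the same holds with $\rU'$ and $\rL'$ in place of $\rU$ and $\rL$.
\end{Lemma}

\begin{proof}
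The relations hold for $f^g$ by Lemma \ref{lem:twist}\,(a), or by Lemma \ref{lem:frame}\,(b) in the last case. Each of them determines its corner entry from entries on which $c$ and $f^g$ agree.
\end{proof}

\section{The optimal number of relations} \label{sec:optimal}

\begin{Definition}
For a set $\cS$ of relations let $\Gamma(\cS)$ be the graph on $\{0,1,\ldots,m-2\}$ with the following edges.
\begin{enumerate}
\item[(i)] Each triangle relation in $\cS$, with vertices $i<j<k$, gives the edge $\{0,j\}$.
\item[(ii)] Each relation $(\rU')$ or $(\rL')$ in $\cS$, with vertices $i<j<k<\ell$, gives the edge $\{j,k\}$.
\end{enumerate}
\end{Definition}

\begin{Theorem} \label{thm:graph}
The arrays satisfying $\cB$ are precisely the twists of frames whose vertices are pairwise transversal. For a set $\cS\supseteq\cB$ of relations the following are equivalent.
\begin{enumerate}
\item[(i)] $\cS$ is complete.
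\item[(ii)] $\cS$ is complete over $\mathbb{Q}$.
\item[(iii)] $\Gamma(\cS)$ is connected.
\end{enumerate}
\end{Theorem}

\begin{proof}
Such twists satisfy $\cB$ by Lemma \ref{lem:twist}\,(a). Conversely, let $c$ satisfy $\cB$ and choose $f$ and $g$ as in Lemma \ref{lem:initial}. Lemma \ref{lem:compare} and induction on $\ell-i$ show that $c$ and $f^g$ agree on all pairs $\{i,\ell\}$. So $c=f^g$, and all vertices are pairwise transversal.

Assume (iii), and let $c=f^g$ as above satisfy $\cS$. Recall that $g_0=g_{m-1}=1$. By Lemma \ref{lem:twist}\,(b), the units $g_j$ and $g_k$ are conjugate for every edge $\{j,k\}$ of $\Gamma(\cS)$. Hence all $g_s$ are equal to $1$, and $c=f$ is a frieze by Lemma \ref{lem:frame}\,(b). This proves (i), which clearly implies (ii).

Finally, suppose that $\Gamma(\cS)$ has a component $C$ not containing $0$. The frame $v_p=(1,p)^T$, $\rho_p=(-p,1)$ over $\mathbb{Q}$ has entries $f_{p,q}=|p-q|$. Put $g_s=2$ for $s\in C$ and $g_s=1$ otherwise. By Lemma \ref{lem:twist}, the array $f^g$ satisfies $\cS$ but violates $\rT[s]$ for $s\in C$. So (ii) implies (iii).
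\end{proof}

\begin{Corollary} \label{cor:small}
Each of the following is a complete set of $(m-2)^2$ local relations.
\begin{enumerate}
\item[(a)] For any tree on $\{0,\ldots,m-2\}$: the set $\cB$, the relation $\rT[j]$ for each edge $\{0,j\}$, and one of $\rU'[j-1,k+1]$, $\rL'[j-1,k+1]$ for each edge $\{j,k\}$ with $0<j<k$.
\item[(b)] The set $\cB$, the relations $\rU'[s-1,s+2]$ for $1\le s\le m-3$, and any one local triangle relation.
\item[(c)] The relations $\rT[1],\ldots,\rT[m-2]$ and, for each pair $i,\ell$ with $\ell-i\ge3$, one of $\rU[i,\ell],\rU'[i,\ell]$ and one of $\rL[i,\ell],\rL'[i,\ell]$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Each set has $(m-2)(m-3)+(m-2)$ elements. In (a) and (b) the graph is a tree, so Theorem \ref{thm:graph} applies. For an array $c$ satisfying the relations in (c), Lemma \ref{lem:initial} gives $g_s=1$ for all $s$. Then $c=f$ by Lemma \ref{lem:compare} and induction, so $c$ is a frieze.
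\end{proof}

\begin{Example}
A pentagon has $25$ local relations. By (b), all relations follow from the nine relations
$$\rU[0,3],\ \rL[0,3],\ \rU[1,4],\ \rL[1,4],\ \rU[0,4],\ \rL[0,4],\ \rU'[0,3],\ \rU'[1,4],\ \rT[1].$$
\end{Example}

The lower bound already holds over $\mathbb{C}$, and for equations of any shape.

\begin{Theorem} \label{thm:lower}
If the friezes over $\mathbb{C}$ are the common zeros in $(\mathbb{C}^*)^{m(m-1)}$ of $n$ Laurent polynomials, then $n\ge(m-2)^2$. In particular, a complete set has at least $(m-2)^2$ relations. Moreover, every complete set contains a triangle relation.
\end{Theorem}

\begin{proof}
Let $V$ be the variety of friezes over $\mathbb{C}$. It contains the array $(|p-q|)$, so it is not empty, and Krull's height theorem gives $\dim V\ge m(m-1)-n$. On the other hand, a frieze is determined by the $3m-4$ entries $c_{p,p+1}$, $c_{p+1,p}$ for $0\le p\le m-2$ and $c_{p,p+2}$ for $0\le p\le m-3$. Indeed, $\rT[p+1]$ determines $c_{p+2,p}$, and $\cB$ determines the remaining entries. Thus $V$ has an injective morphism to $\mathbb{C}^{3m-4}$, so $\dim V\le 3m-4$. It follows that $n\ge m(m-1)-(3m-4)=(m-2)^2$.

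In the graph of the set of all exchange relations the vertex $0$ is isolated. By Theorem \ref{thm:graph}, neither this set nor any of its subsets is complete.
\end{proof}

\section{Completeness is undecidable} \label{sec:undecidable}

In Theorem \ref{thm:graph} each relation compares just two of the units $g_s$, or one of them with $1$. We shall see that omitting a basic relation allows us to compare one of them with a product of two others. This is enough to encode any finitely presented group.

We start from a finite presentation of the form
\begin{equation} \label{eq:presentation}
G=\langle X\mid z_ry_r=x_r\ \ (1\le r\le N)\rangle,\qquad x_r,y_r,z_r\in X,
\end{equation}
where $N\ge2$ and every defining equation occurs at least twice in the list. The letters $x_r,y_r,z_r$ need not be distinct. Any finite presentation can be brought into this form effectively. First add a generator $e$ with $ee=e$, and for each old generator $a$ a generator $\bar a$ with $a\bar a=e$. Then introduce generators for the prefixes of the relators, using $e$ for the empty prefix and for the whole relator. Finally, repeat the list.

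Let $K$ be a word containing each letter of $X$ exactly once, and put $m=4|X|+6N+2$. We label the vertices $s=1,\ldots,m-2$ by the successive letters $\lambda(s)\in X\sqcup\{1\}$ of the word
$$K\ \ (y_1\,1\,x_1)\cdots(y_N\,1\,x_N)\ \ K\ K\ \ (y_1\,z_1\,x_1)\cdots(y_N\,z_N\,x_N)\ \ K.$$
The middle letters of $(y_r\,1\,x_r)$ and $(y_r\,z_r\,x_r)$ are at the vertices
$$b_r=|X|+3r-1\qquad\text{and}\qquad\ell_r=b_r+2|X|+3N.$$
The vertices in the four copies of $K$ are called \emph{anchors}. The \emph{left half} of the word ends with the third copy of $K$, and the \emph{right half} begins with the second copy, so the halves overlap in $KK$. Two vertices are \emph{linked} if they have the same label in $X$, lie in a common half, and at least one of them is an anchor.

\begin{Definition} \label{def:S}
The set $\cS$ associated with \eqref{eq:presentation} consists of the following local relations:
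\begin{enumerate}
\item[(i)] all basic relations except $\rL[b_r,\ell_r]$, $1\le r\le N$;
\item[(ii)] $\rT[b_r]$, $\rU'[b_r,\ell_r+1]$ and $\rL'[b_r-1,\ell_r]$ for $1\le r\le N$;
\item[(iii)] $\rU'[s-1,s'+1]$ and $\rL'[s-1,s'+1]$ for all linked vertices $s<s'$.
\end{enumerate}
\end{Definition}

There are $5|X|$ linked pairs of anchors and $15N$ other linked pairs. Hence
$$|\cS|\le(m-2)(m-3)+10|X|+32N\le(m-2)(m+3).$$

\begin{Theorem} \label{thm:undecidable}
\begin{enumerate}
\item[(a)] The set $\cS$ is complete if and only if $G$ is trivial.
\item[(b)] The set $\cS$ is complete over $M_n(\mathbb{C})$ for all $n\ge1$ if and only if $G$ has no nontrivial finite quotient.
\end{enumerate}
\end{Theorem}

We prove this in three steps. Call a pair $\{p,q\}$ with $p<q$ \emph{short} if the interval $[p,q]$ contains none of the intervals $[b_r,\ell_r]$. All pairs inside the interval of a short pair are short. From the positions of $b_r$ and $\ell_r$ we see that the following pairs are short:
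\begin{itemize}
\item all pairs with $q-p\le2$;
\item $\{s-1,s'+1\}$ for linked $s<s'$, because $s'+1<\ell_1$ or $s-1>b_N$;
\item $\{b_r-1,\ell_r-1\}$ and $\{b_r+1,\ell_r+1\}$ for all $r$;
\item $\{\ell_r,\ell_{r'}\}$ for $r\ne r'$.
\end{itemize}

The first step explains the relations in Definition \ref{def:S}\,(ii).

\begin{Lemma} \label{lem:product}
Let $b=b_r$ and $\ell=\ell_r$. Suppose that an array $c$ agrees on all short pairs with a twist $f^g$ such that $g_b=1$, and that $c$ satisfies $\rU[b,\ell]$, $\rU[b,\ell+1]$ and $\rL[b-1,\ell]$. Then $b,\ell$ are transversal, and for $c$ we have
\begin{align}
\rU'[b,\ell+1]&\iff c_{\ell,b}=f_{\ell,b}\,g_{b+1}^{[b]}, \label{eq:first}\\
\rL'[b-1,\ell]&\iff c_{\ell,b}=f_{\ell,b}\,g_{\ell}^{[b]}\,g_{\ell-1}^{[b]}. \label{eq:second}
\end{align}
\end{Lemma}

\begin{proof}
Lemma \ref{lem:compare} gives $c_{b,\ell}=f_{b,\ell}$, so $b,\ell$ are transversal. The relation $\rU[b,\ell+1]$ holds for both $c$ and $f^g$ and does not contain $c_{\ell,b}$. Hence $c_{b,\ell+1}=f_{b,\ell+1}$. Now $\rU'[b,\ell+1]$ reads
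$$f_{b+1,\ell+1}=g_{b+1}f_{b+1,b}\,c_{\ell,b}^{-1}\,f_{\ell,\ell+1}+f_{b+1,\ell}f_{b,\ell}^{-1}f_{b,\ell+1}.$$
Comparing with the same relation for $f$, we see that it is equivalent to $g_{b+1}f_{b+1,b}c_{\ell,b}^{-1}=f_{b+1,b}f_{\ell,b}^{-1}$. This proves \eqref{eq:first}.

Put $a=b-1$ and $k=\ell-1$. The relations $\rL[a,\ell]$ and $\rL'[a,\ell]$ are
$$c_{\ell,b}=c_{\ell,k}c_{a,k}^{-1}c_{a,b}+c_{\ell,a}c_{k,a}^{-1}c_{k,b},\qquad
c_{k,a}=c_{k,\ell}c_{b,\ell}^{-1}c_{b,a}+c_{k,b}c_{\ell,b}^{-1}c_{\ell,a}.$$
Multiply the first from the right by $c_{k,b}^{-1}c_{k,a}$ and the second from the left by $c_{\ell,b}c_{k,b}^{-1}$. This shows that, given the first relation, the second is equivalent to
\begin{equation} \label{eq:monomial}
c_{\ell,k}c_{a,k}^{-1}c_{a,b}c_{k,b}^{-1}c_{k,a}=c_{\ell,b}c_{k,b}^{-1}c_{k,\ell}c_{b,\ell}^{-1}c_{b,a}.
\end{equation}
Both relations hold for $f$, so \eqref{eq:monomial} holds for $f$ by the same computation. The left-hand side for $c$ is $g_\ell$ times the left-hand side for $f$. Since $g_b=1$, equation \eqref{eq:monomial} for $c$ therefore becomes
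$$g_\ell f_{\ell,b}f_{k,b}^{-1}\cdot f_{k,\ell}f_{b,\ell}^{-1}f_{b,a}=c_{\ell,b}f_{k,b}^{-1}g_k^{-1}\cdot f_{k,\ell}f_{b,\ell}^{-1}f_{b,a}.$$
This is equivalent to $c_{\ell,b}=g_\ell f_{\ell,b}\,g_k^{[b]}=f_{\ell,b}\,g_\ell^{[b]}g_k^{[b]}$, which proves \eqref{eq:second}.
\end{proof}

The conjugations in this lemma depend on $r$. In the second step we use the linked vertices to remove this dependence.

\begin{Proposition} \label{prop:representation}
Every array $c$ over $R$ satisfying $\cS$ gives rise to a homomorphism $\gamma:G\to\mathrm{GL}_2(R)$ such that $c$ is a frieze if $\gamma$ is trivial.
\end{Proposition}

\begin{proof}
Choose $f$ and $g$ as in Lemma \ref{lem:initial}; then $g_{b_r}=1$ for all $r$. For a short pair $\{i,\ell\}$ with $\ell-i\ge3$, both basic relations belong to $\cS$. By Lemma \ref{lem:compare} and induction, $c$ and $f^g$ agree on all short pairs. In particular, short pairs are transversal. Definition \ref{def:S}\,(iii) and Lemma \ref{lem:twist}\,(b) now give
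\begin{equation} \label{eq:linked}
g_s^{[p]}=g_{s'}^{[p]}\qquad\text{for linked $s<s'$ and $p\in\{s-1,s'+1\}$.}
\end{equation}

Fix $x\in X$, and let $t<t'$ be the two anchors with label $x$ in the middle part $KK$. By Lemma \ref{lem:frame}\,(a) there is a unique $\gamma_x\in\mathrm{GL}_2(R)$ with $\rho_t\gamma_x=g_t\rho_t$ and $\rho_{t'}\gamma_x=g_{t'}\rho_{t'}$. We claim that
\begin{align}
\rho_s\gamma_x&=g_s\rho_s&&\text{if $\lambda(s)=x$,} \label{eq:rows}\\
\gamma_xv_p&=v_p\,g_s^{[p]}&&\text{if $\lambda(s)=x$, $s$ is not an anchor, and $p=s\pm1$.} \label{eq:columns}
\end{align}
We use the following observation.
\begin{enumerate}
\item[$(*)$] Let $u,u',p$ be pairwise transversal. If \eqref{eq:rows} holds for $s=u$ and for $s=u'$, and if $g_u^{[p]}=g_{u'}^{[p]}=h$, then $\gamma_xv_p=v_ph$.
\end{enumerate}
Indeed, $\gamma_xv_p-v_ph$ is annihilated by both $\rho_u$ and $\rho_{u'}$.

Let $\lambda(s)=x$ and $s\ne t,t'$. Then $s<t$ or $s>t'$, and $s,t,t'$ are pairwise linked. Let $\{p_1,p_2\}$ be the short pair $\{s-1,t'+1\}$ in the first case and $\{t-1,s+1\}$ in the second. By \eqref{eq:linked} we have $g_s^{[p]}=g_t^{[p]}=g_{t'}^{[p]}$ for $p=p_1,p_2$. Applying $(*)$ to $t,t',p$ gives $\gamma_xv_p=v_pg_s^{[p]}$, and hence $\rho_s\gamma_xv_p=g_s\rho_sv_p$. As $v_{p_1},v_{p_2}$ is a basis, \eqref{eq:rows} follows. If $s$ is not an anchor, then it is linked to an anchor $u<s$ and to an anchor $u'>s$. Applying $(*)$ to $u,s,s+1$ and to $s,u',s-1$ gives \eqref{eq:columns}.

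Next we show that the $\gamma_x$ satisfy the defining equations of $G$. Fix $r$, write $b,\ell,x,y,z$ for $b_r,\ell_r,x_r,y_r,z_r$, and put $\delta=\gamma_z\gamma_y-\gamma_x$. As $\lambda(\ell)=z$, equation \eqref{eq:rows} gives
$$\rho_\ell\delta=g_\ell\rho_\ell\gamma_y-\rho_\ell\gamma_x.$$
Since $\lambda(\ell-1)=y$ and $\lambda(\ell+1)=x$, both $\gamma_yv_\ell$ and $\gamma_xv_\ell$ lie in $v_\ell R$ by \eqref{eq:columns}. So $\rho_\ell\delta v_\ell=0$. Since $\lambda(b-1)=y$ and $\lambda(b+1)=x$, we also have $\gamma_xv_b=v_bg_{b+1}^{[b]}$ and $\gamma_yv_b=v_bh$ for some $h\in R$. Applying $\rho_{\ell-1}$ to the last equation and using \eqref{eq:rows}, we find $h=g_{\ell-1}^{[b]}$. Therefore
$$\rho_\ell\delta v_b=\rho_\ell v_b\bigl(g_\ell^{[b]}g_{\ell-1}^{[b]}-g_{b+1}^{[b]}\bigr)=0$$
by Lemma \ref{lem:product}. As $b,\ell$ are transversal, $\rho_{\ell_r}\delta=0$. The same defining equation occurs for some index $r'\ne r$, so also $\rho_{\ell_{r'}}\delta=0$. Since $\ell_r,\ell_{r'}$ are transversal, $\delta=0$. Thus $x\mapsto\gamma_x$ defines a homomorphism $\gamma$.

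Suppose that $\gamma$ is trivial. The maps $\rho_s$ are surjective, so \eqref{eq:rows} and $g_{b_r}=1$ show that all $g_s$ are equal to $1$. Then \eqref{eq:first} gives $c_{\ell_r,b_r}=f_{\ell_r,b_r}$, and $\rL[b_r,\ell_r]$ holds by Lemma \ref{lem:compare}. So $c$ satisfies $\cB$ and all $\rT[s]$, and it is a frieze by Corollary \ref{cor:small}\,(c).
\end{proof}

The third step is a converse. Here we have to make sure that all entries are invertible, and for this we use Laurent series in a central variable $\eps$.

\begin{Proposition} \label{prop:solution}
Let $\varphi:G\to H$ be a nontrivial group homomorphism. Then $\cS$ is not complete over the ring $R=\mathbb{Z}[H]((\eps))$.
\end{Proposition}

\begin{proof}
Consider the frame $v_p=(\eps^{-p},\eps^p)^T$, $\rho_p=(\eps^{-1}-\eps)^{-1}(\eps^p,-\eps^{-p})$. Its entries
$$f_{p,q}=\eps^{1-n}+\eps^{3-n}+\cdots+\eps^{n-1},\qquad n=|p-q|,$$
are central units of $R$. Put $g_s=\varphi(\lambda(s))$ for $1\le s\le m-2$, where $\varphi(1)=1$, and $g_0=g_{m-1}=1$. Then $g_s^{[p]}=g_s$ for all $s\ne p$.

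Let $W_n=\eps^{1-n}\bigl(H+\eps\,\mathbb{Z}[H][[\eps]]\bigr)$; this is a subset of $R^*$. We construct an array $c$ with $c_{p,q}\in W_{|p-q|}$. On short pairs let $c=f^g$, and put
$$c_{b_r,\ell_r}=f_{b_r,\ell_r},\qquad c_{\ell_r,b_r}=f_{\ell_r,b_r}\,\varphi(x_r).$$
For the remaining pairs $i<\ell$ we use induction on $n=\ell-i\ge3$ and solve $\rU[i,\ell]$ and $\rL[i,\ell]$ for the corner entries. With $j=i+1$ and $k=\ell-1$, this gives
$$c_{i,\ell}=(c_{i,k}-c_{i,j}c_{\ell,j}^{-1}c_{\ell,k})\,c_{j,k}^{-1}c_{j,\ell},\qquad
c_{\ell,i}=(c_{\ell,j}-c_{\ell,k}c_{i,k}^{-1}c_{i,j})\,c_{k,j}^{-1}c_{k,i}.$$
In each bracket the first term has order $2-n$ in $\eps$ and the second has order $n-2>2-n$. So the brackets lie in $W_{n-1}$. The two other factors have orders $n-3$ and $2-n$ and leading coefficients in $H$. Hence $c_{i,\ell},c_{\ell,i}\in W_n$, as required.

We check that $c$ satisfies $\cS$. The relations in Definition \ref{def:S}\,(i) hold by Lemma \ref{lem:compare} for short pairs and for $\rU[b_r,\ell_r]$, and by construction in all other cases. The relations $\rT[b_r]$ and those in (iii) involve only short pairs, and they hold by Lemma \ref{lem:twist}\,(b). The other relations in (ii) hold by Lemma \ref{lem:product}, because
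$$g_{b_r+1}=\varphi(x_r)=\varphi(z_r)\varphi(y_r)=g_{\ell_r}g_{\ell_r-1}.$$
Since $\varphi$ is nontrivial, some $g_s$ is different from $1$. Then $c$ violates $\rT[s]$ by Lemma \ref{lem:twist}\,(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:undecidable}]
(a) If $G$ is trivial, then $\cS$ is complete by Proposition \ref{prop:representation}. Otherwise apply Proposition \ref{prop:solution} to the identity of $G$.

(b) By Mal'cev's theorem \cite{Ma40}, finitely generated linear groups over a field are residually finite. If $G$ has no nontrivial finite quotient, then every homomorphism $G\to\mathrm{GL}_2(M_n(\mathbb{C}))=\mathrm{GL}_{2n}(\mathbb{C})$ is therefore trivial, and Proposition \ref{prop:representation} applies. Conversely, let $H$ be a nontrivial finite quotient of $G$, of order $n$. The regular representation embeds $\mathbb{Z}[H]((\eps))$ in $M_n(\mathbb{Q}((\eps)))$. The field $\mathbb{Q}((\eps))$ has characteristic zero and the cardinality of the continuum, so it embeds in $\mathbb{C}$. By Proposition \ref{prop:solution}, $\cS$ is not complete over $M_n(\mathbb{C})$.
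\end{proof}

\begin{Corollary} \label{cor:undecidable}
No algorithm decides, given $m$ and a set of at most $(m-2)(m+3)$ local relations on the $m$-gon, whether this set is complete. Likewise, no algorithm decides whether it is complete over $M_n(\mathbb{C})$ for all $n$.
\end{Corollary}

\begin{proof}
By Adian \cite{Ad57} and Rabin \cite{Ra58}, it is undecidable whether a finite presentation defines the trivial group. By Bridson and Wilton \cite[Theorem A]{BW15}, it is undecidable whether it defines a group with a nontrivial finite quotient. Now apply Theorem \ref{thm:undecidable}.
\end{proof}

\begin{Remark}
\begin{enumerate}
\item[(1)] Higman \cite{Hi51} found an infinite finitely presented group without nontrivial finite quotients. The associated set of local relations is complete over every finite-dimensional algebra over a field, by the argument for Theorem \ref{thm:undecidable}\,(b), but it is not complete. So, in contrast to Theorem \ref{thm:graph}, completeness cannot in general be tested over numbers, quaternions or matrices.
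\item[(2)] We do not know whether completeness is decidable for sets of exactly $(m-2)^2$ local relations, and we do not claim that Corollary \ref{cor:small} lists all complete sets of this size.
\end{enumerate}
\end{Remark}

\end{document}
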